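\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[ZK on a half space]{Low regularity and global well--posedness for the Zakharov--Kuznetsov equation on a half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

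\begin{abstract}
We consider the Zakharov--Kuznetsov equation on a half space with nonhomogeneous Dirichlet data. We prove local well--posedness in $H^s$ down to $s>-\frac14$ in dimension two and $s>-\frac12$ in dimension three. These are the thresholds of Kinoshita and of Herr and Kinoshita for the Cauchy problem. We also show that the three--dimensional problem is globally well--posed in the energy space, for large data in the natural trace class and with unconditional uniqueness. For $L^2$ initial data the solutions are global if the boundary datum is somewhat smoother. The boundary may be oblique to the magnetic field.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\in\{2,3\}$ and $\Omega=\{(x,y)\in\R\times\R^{d-1}:x>0\}$. The initial--boundary value problem for the Zakharov--Kuznetsov (ZK) equation is
\begin{equation}\label{eq:ZK}
\begin{cases}
u_t+D\Delta u+D(u^2)=0, \quad (t,x,y)\in\R^+\times\Omega,\\
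u(0,x,y)=u_0(x,y)\in H^s(\Omega),\\
u(t,0,y)=g(t,y)\in \cH^s(\R^+).
\end{cases}
\end{equation}
Here $u$ is real, $D=\nu\cdot\nabla$ is the derivative along a unit vector $\nu\in\R^d$, and
\[ \cH^s=H^{\frac{s+1}3}_tL^2_y\cap L^2_tH^{s+1}_y \]
is the space in which the traces of free $H^s$ solutions lie. The equation describes ion acoustic waves in a plasma with a magnetic field parallel to $\nu$, see \cite{ZK,LLS}. The usual case is $D=\partial_x$. We assume only that
\begin{equation}\label{eq:angle}
\nu_1>\tfrac12,
\end{equation}
that is, the field makes an angle of less than $60^\circ$ with the inner normal.

On $\R^d$ the problem is well understood. After work of many authors, including \cite{GH,MP,RV}, local well--posedness was proved for
\[ s>s_*:=\begin{cases}-\frac14,& d=2,\\ -\frac12,& d=3,\end{cases}\]
by Kinoshita \cite{K} and by Herr and Kinoshita \cite{HK} respectively. Below $s_*$ the flow on $\R^2$ is not $C^2$, and on $\R^3$ the number $s_*$ is the scaling exponent. For the KdV equation, the half line theory was brought to the level of the Fourier restriction theory on the line by Bona, Sun and Zhang \cite{BSZ}, Colliander and Kenig \cite{CK}, and Holmer \cite{Ho}.

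For ZK a large gap has remained between the two settings. Faminskii \cite{F08} proved global well--posedness on the half plane at the $H^1$ level and above. He also constructed weak solutions for a general class of odd order equations \cite{F12}, and on a half strip he obtained uniqueness of $L^2$ solutions under a weight at infinity \cite{F18}. A recent preprint of Avelino and Doronin \cite{AD} addresses the local $L^2$ theory on a half strip. In three dimensions, Saut and Temam \cite{ST} constructed weak solutions in a slab, and Faminskii \cite{F24} proved global existence and uniqueness in weighted $H^1$ spaces on half cylinders with bounded cross section. As far as we know, there is no well--posedness result for \eqref{eq:ZK} at negative regularity, and well--posedness in the unweighted energy space has been open for $d=3$. We settle both questions.

Let $\cD^s$ be the space of real pairs $(u_0,g)\in H^s(\Omega)\times\cH^s(\R^+)$, subject to $u_0(0,\cdot)=g(0,\cdot)$ if $s>\frac12$. Our solutions belong to a space
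\[ F^s_T\subset C\bigl([0,T]_t;H^s(\Omega)\bigr)\cap C_b\bigl([0,\infty)_x;\cH^s(0,T)\bigr), \]
which is defined in Section \ref{notation}. Its elements are locally square integrable even when $s<0$. Thus the equation has a meaning in the sense of distributions, and the data are attained by continuity.

\begin{definition}
The problem \eqref{eq:ZK} is locally well--posed in $H^s(\Omega)$ if for each $R>0$ there is $T>0$ such that all data in the ball of radius $R$ in $\cD^s$ have exactly one solution in $F^s_T$, and the solution map is Lipschitz on this ball.
\end{definition}

\begin{theorem}\label{thm:local}
Let $d\in\{2,3\}$ and assume \eqref{eq:angle}. For $s_*<s<\frac72$, $s\ne\frac12$, the problem \eqref{eq:ZK} is locally well--posed in $H^s(\Omega)$. If $s\ge1$, the solution is unique among all distributional solutions in $L^\infty(0,T;H^1(\Omega))$.
\end{theorem}

\begin{theorem}\label{thm:global}
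Let $d\in\{2,3\}$ and assume \eqref{eq:angle}. Let $0\le s<\frac72$, $s\neq\frac12$, and put $\bar s=\max\{s,\frac{d-1}2\}$. If $(u_0,g)\in\cD^s$ and $g\in\cH^{\bar s}(\R^+)$, then the solution is global. For every $T$ it lies in $F^s_T$, and it depends on the data in a Lipschitz way on bounded subsets of $H^s(\Omega)\times\cH^{\bar s}(\R^+)$.
\end{theorem}

\begin{remark}
For $d=3$ and $s=1$ we have $\bar s=s$, so this is large data global well--posedness in the energy space with the natural boundary data. For $s=0$ the theorem gives global well--posedness in $L^2(\Omega)$, in particular when $g=0$. In the range $0\le s<\frac{d-1}2$ it requires more regularity of $g$ than the local theory does, and we do not know whether this is necessary.
\end{remark}

\begin{remark}
Condition \eqref{eq:angle} says that the group velocity of every linear wave points strictly towards the boundary, see \eqref{eq:velocity}. We make no claim for other angles. The value $s=\frac72$ is where a second compatibility condition appears.
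\end{remark}

The bilinear estimates of \cite{K,HK} are stated in Bourgain spaces $X^{s,b}$ with $b>\frac12$, whereas the boundary potential of a function in $\cH^s$ can only be expected to lie in $X^{s,b}$ for $b\le\frac12$. For the quartic KdV equation on the half line, Compaan and Tzirakis \cite{CT} overcame this obstacle by splitting the solution, keeping $b>\frac12$, and paying for the resulting loss of derivatives with nonlinear smoothing. We also use a splitting and a smoothing estimate. The estimates of \cite{K,HK} gain no derivatives, but a gain is needed only for interactions which contain the boundary potential. At frequency $N$ this potential is a layer of thickness $N^{-1}$. We record this fact in an $L^\infty$ norm in the normal frequency, which pairs with the Kato smoothing norms of the other two factors. The resulting estimate, Proposition \ref{prop:layer}, requires no analysis of resonances. All remaining interactions are covered by \cite{K,HK} as they stand.

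The global theory starts, as in \cite{F08,F18}, from the $L^2$ identity for the solution minus a boundary potential. When $d=3$ and $s=1$, the gradient of the potential just fails to be bounded in space. We handle this by a logarithmic argument of Brezis--Gallouet type \cite{BG}.

Section \ref{notation} fixes the function spaces and recalls the results on $\R^d$. Section \ref{formulation} gives the solution formula, and Section \ref{estimates} collects the linear and nonlinear estimates. Sections \ref{local} and \ref{uniq} prove Theorem \ref{thm:local}, and Section \ref{global} proves Theorem \ref{thm:global}. The nonlinear estimates are proved in Section \ref{proofs}.

\section{Notation \& Function Spaces}\label{notation}

The variables dual to $t$ and $(x,y)$ are $\tau$ and $\zeta=(\xi,\eta)$. A hat denotes the Fourier transform in all variables, and $\lb a\rb=(1+|a|^2)^{1/2}$. The letters $K,L,M,N$ denote dyadic numbers $\geq1$. Implicit constants may depend on $\nu$ and on the exponents. We put $s_c=\frac d2-2$, so that $s_c\le s_*$, and
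\[ P(\zeta)=(\nu\cdot\zeta)|\zeta|^2,\qquad \sigma=\tau-P(\zeta),\qquad \mu=1+|\tau|^{\frac13}+|\eta|,\qquad \rho=\mu+|\xi|. \]
The function $\rho$ is even and subadditive, and
\begin{equation}\label{eq:rho}
\rho\approx\lb\zeta\rb+\lb\sigma\rb^{\frac13}.
\end{equation}
The least eigenvalue of the quadratic form $2\xi(\nu\cdot\zeta)$ is $\nu_1-1$. Therefore
\begin{equation}\label{eq:velocity}
\partial_\xi P(\zeta)=\nu_1|\zeta|^2+2\xi(\nu\cdot\zeta)\ge(2\nu_1-1)|\zeta|^2 .
\end{equation}
We write $W^t=e^{-tD\Delta}$ for the free group on $\R^d$, and $J^a$ for the space--time multiplier with symbol $\rho^a$. Let $\chi$ be the indicator function of $\{t>0\}$. Fix real smooth cutoffs $\theta(t)$ and $\varphi(x)$ such that $\theta$ has compact support and equals $1$ on $[-1,1]$, while $\varphi$ vanishes on $(-\infty,-1]$ and equals $1$ on $[0,\infty)$.

The norm of $\cH^r$ is $\|\mu^{r+1}\wh g\|_{L^2}$. The spaces $H^r(\Omega)$ and $\cH^r(I)$ consist of restrictions to $\Omega$ and to $I\times\R^{d-1}$, with the quotient norms. We denote by $\cE$ fixed higher order reflection operators $H^r(\Omega)\to H^r(\R^d)$ and $\cH^r(0,1)\to\cH^r$, which are bounded for all $-\frac12<r\le4$. The following is the usual fact about $H^{(r+1)/3}(\R)$, applied for each $y$; see \cite{LM,CK}.

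\begin{lemma}\label{lem:cut}
Multiplication by $\chi$ is bounded on $\cH^r$ for $-1<r<\frac12$. For $\frac12<r<\frac72$ it is bounded on $\{h\in\cH^r:h(0,\cdot)=0\}$.
\end{lemma}

Let $\|f\|_{X^{r,\beta}}=\|\lb\zeta\rb^r\lb\sigma\rb^\beta\wh f\|_{L^2}$. We use two results on $\R^d$. They are stated in the references after a linear change of the space variables, which does not affect them.

\begin{theorem}[\cite{K} for $d=2$, \cite{HK} for $d=3$]\label{thm:cauchy}
For every $s_0>s_*$ there exist $b\in(\frac12,1)$ and $b'\in(b-1,0)$ such that
\begin{equation}\label{eq:KHK}
\|D(f_1f_2)\|_{X^{s_0,b'}}\lesssim\|f_1\|_{X^{s_0,b}}\|f_2\|_{X^{s_0,b}}.
\end{equation}
Moreover, $X^{0,\beta}\subset L^4(\R^{1+d})$ for every $\beta>\frac12$.
\end{theorem}

The bilinear estimate is Theorem 3.1 in each paper. For the embedding, see \cite[Section 2]{K} and \cite[Proposition 2.1]{HK}.

Given $s$ as in Theorem \ref{thm:local}, we fix once and for all
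\[ s_0\in(s_*,0)\quad\text{with}\quad s_0\le s, \]
and we fix $b,b'$ as in Theorem \ref{thm:cauchy}. For $r\ge s_0$ we define spaces on $\R^{1+d}$ by the norms
\begin{align*}
\|f\|_{Z^r}&=\|J^{r-s_0}f\|_{X^{s_0,b}}, & \|f\|_{\cN^r}&=\|J^{r-s_0}f\|_{X^{s_0,b-1}},\\
\|f\|_{E^r}&=\|\mu^{-2}\rho^{r+4}\wh f\|_{L^2_{\tau,\eta}L^\infty_\xi}, & \|f\|_{Y^r}&=\|\rho^{r+1}\wh f\|_{L^2_{\tau,\eta}L^1_\xi}.
\end{align*}
The space $E^r$ will contain the boundary layers, and $Y^r$ measures Kato smoothing. The solution space is
\[ F^r=Z^r+E^r, \]
and $F^r_T$ is its restriction to $(0,T)\times\Omega$.

All these norms are monotone in $|\wh f|$, and $\|f\|_{F^r}=\|J^{r-s_0}f\|_{F^{s_0}}$. They are invariant under time translations. A shift of $\tau$ by $\tau'$ changes each weight by at most a factor $C\lb\tau'\rb^C$. Hence multiplication by a function in $C_c^\infty(\R_t)$ is bounded on these spaces and on $\cH^r$. Finally, for $0<\lambda\le1$ the dilation
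\[ u^\lambda(t,x,y)=\lambda^2u(\lambda^3t,\lambda x,\lambda y), \]
which preserves the equation, changes the norms by factors between $C^{-1}\lambda^C$ and $C\lambda^{-C}$. The data are dilated accordingly.

\section{Solution Formulations}\label{formulation}

We regard $P(\xi,\eta)$ as a cubic polynomial in the complex variable $\xi$.

\begin{lemma}\label{lem:root}
For $\Im z<0$ and $\eta\in\R^{d-1}$, the equation $P(\omega,\eta)=z$ has exactly one root $\omega(z,\eta)$ in the upper half plane. This root is holomorphic in $z$, and
\[ \Im\omega\approx|\omega|\approx|z|^{\frac13}+|\eta|. \]
\end{lemma}

\begin{proof}
There are no real roots, so the number of roots in the upper half plane, counted with multiplicity, is independent of $(z,\eta)$. At $(-i,0)$ the equation is $\nu_1\omega^3=-i$, and this number is one. Thus the root is simple, continuous in $(z,\eta)$, and holomorphic in $z$. Writing $\omega=\alpha+i\beta$, we have
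\[ 0>\Im z=\beta\bigl(\partial_\xi P(\alpha,\eta)-\nu_1\beta^2\bigr). \]
By \eqref{eq:velocity}, $\beta\gtrsim|\alpha|+|\eta|$, and hence $|z|=|P(\omega,\eta)|\lesssim\beta^3$. The bound $|\omega|\lesssim|z|^{1/3}+|\eta|$ follows from the size of the coefficients.
\end{proof}

From now on $\omega=\omega(\tau-i,\eta)$, so that $\Im\omega\approx|\omega|\approx\mu$. For $h\in L^2(\R_t\times\R^{d-1}_y)$ we set
\begin{equation}\label{eq:B}
\cB h=\theta(t)e^t\,\mathcal F^{-1}_{\tau,\eta}\Bigl[e^{i\omega x}\varphi(\mu x)\,\wh{H}(\tau,\eta)\Bigr],\qquad H=\theta(t)e^{-t}h .
\end{equation}
For $x\geq 0$ this is a version of the Laplace transform formula of \cite{BSZ} and of the boundary potential of \cite{F08,F18}. The extension to $x<0$ by a frequency dependent cutoff follows \cite{ET,CT}. Since $\omega(-\tau-i,-\eta)=-\overline{\omega(\tau-i,\eta)}$, the operator $\cB$ preserves real functions.

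\begin{lemma}\label{lem:B}
The function $\cB h$ solves $w_t+D\Delta w=0$ in $(-1,1)\times\Omega$, and its trace on $x=0$ equals $h$ for $|t|<1$. If $h=0$ for $t<0$, then $\cB h=0$ in $\{t<0\}\times\Omega$.
\end{lemma}

\begin{proof}
The function $e^{t}e^{i(t\tau+\omega x+y\cdot\eta)}$ solves the equation because $P(\omega,\eta)=\tau-i$. The trace is read off from \eqref{eq:B}. If $h=0$ for $t<0$, then for almost every $\eta$ the function $\wh H(\cdot,\eta)$ lies in the Hardy space of the lower half plane. For $x\ge0$ the factor $e^{i\omega(\tau-i,\eta)x}$ is bounded and holomorphic there. The last claim follows from the Paley--Wiener theorem.
\end{proof}

Let $Q=(0,1)\times\Omega$, and consider the linear problem
\begin{equation}\label{eq:linear}
u_t+D\Delta u=G\ \text{ in }Q,\qquad u|_{t=0}=u_0,\qquad u|_{x=0}=g,
\end{equation}
where $G$ is given on $\R^{1+d}$. We define
\begin{equation}\label{eq:L}
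\begin{split}
v&=\theta(t)W^t\cE u_0+\theta(t)\int_0^tW^{t-t'}G(t')\,dt',\\
\cL(u_0,g,G)&=v+\cB\bigl(\chi\cdot(\cE g-v|_{x=0})\bigr).
\end{split}
\end{equation}
After rescaling, we will solve \eqref{eq:ZK} by finding a fixed point of
\begin{equation}\label{eq:Phi}
\Phi(u)=\cL\bigl(u_0,g,-D(u^2)\bigr).
\end{equation}

\section{A Priori Estimates}\label{estimates}

\subsection{Linear Estimates}

The next lemma is the form of Kato smoothing that we need.

\begin{lemma}\label{lem:kato}
For every $\beta>\frac12$ we have $\sup_{\tau,\eta}\int\rho^2\lb\sigma\rb^{-2\beta}\,d\xi<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $\rho^2\lesssim|\zeta|^2+\lb\sigma\rb^{2/3}$. For the first term, use \eqref{eq:velocity} and the change of variables $\xi\mapsto\sigma$. For the second, \eqref{eq:velocity} gives $|P(\xi_1,\eta)-P(\xi_2,\eta)|\gtrsim|\xi_1-\xi_2|^3$. Thus $\{\xi:\lb\sigma\rb\le L\}$ has measure $O(L^{1/3})$, and the integral is bounded by $\sum_LL^{1-2\beta}$.
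\end{proof}

\begin{lemma}\label{lem:embed}
For $r\ge s_0$ we have the continuous embeddings
\begin{itemize}
\item[(a)] $F^r\subset Y^r\subset C_b(\R_x;\cH^r)$,
\item[(b)] $F^r\subset C_b(\R_t;H^r(\R^d))$,
\item[(c)] $E^r\subset L^2_tH^{r+\frac32}(\R^d)$ and $F^0\subset L^4(\R^{1+d})$.
\end{itemize}
\end{lemma}

\begin{proof}
For $f\in E^r$ we write $|\wh f|\le A(\tau,\eta)\mu^2\rho^{-r-4}$, where $\|A\|_{L^2}=\|f\|_{E^r}$.

(a) The embedding $E^r\subset Y^r$ follows from $\int\mu^2\rho^{-3}d\xi\lesssim1$. For $Z^r$, apply the Cauchy--Schwarz inequality in $\xi$. Since $s_0<0$,
\[ \int\rho^{2s_0+2}\lb\zeta\rb^{-2s_0}\lb\sigma\rb^{-2b}d\xi\lesssim\int\rho^2\lb\sigma\rb^{-2b}d\xi\lesssim1 \]
by Lemma \ref{lem:kato}. The second embedding follows from $\mu\le\rho$, Fourier inversion in $\xi$, and dominated convergence.

(b) We have $Z^r\subset X^{r,b}\subset C_b(\R;H^r)$. For $f\in E^r$ it suffices to bound $\lb\zeta\rb^r\wh f$ in $L^2_\zeta L^1_\tau$. Fix $\eta$, and let $A_K$ be the $L^2_\tau$ norm of $A$ on $\{K\le\mu<2K\}$, a set of measure $O(K^3)$. The set $\{\xi:M\le\lb\zeta\rb<2M\}$ has measure $O(M)$. On it, the $L^2_\xi$ norm of $\lb\zeta\rb^r\int|\wh f|\,d\tau$ is at most a constant times
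\[ \sum_K\frac{M^{r+\frac12}K^{\frac72}}{\max(K,M)^{r+4}}A_K=\sum_K\min\Bigl\{\Bigl(\frac MK\Bigr)^{r+\frac12},\Bigl(\frac KM\Bigr)^{\frac72}\Bigr\}A_K . \]
Since $r>-\frac12$, Schur's test bounds the $\ell^2_M$ norm by $\|A(\cdot,\eta)\|_{L^2_\tau}$. Now take the $L^2_\eta$ norm.

(c) From $\int\mu^4\rho^{-5}d\xi\lesssim1$ we get $\|J^{r+3/2}f\|_{L^2}\lesssim\|f\|_{E^r}$. This gives the first embedding. It also gives $E^0\subset H^{1/4}_tH^{3/4}_{x,y}\subset L^4$, as $d\le3$. Finally, $Z^0\subset X^{0,b}\subset L^4$ by Theorem \ref{thm:cauchy}.
\end{proof}

\begin{lemma}\label{lem:BE}
For $r\ge s_0$ we have $\|\cB h\|_{E^r}\lesssim\|h\|_{\cH^r}$.
\end{lemma}

\begin{proof}
The quotient $\omega/\mu$ stays in a compact subset of the upper half plane. So the functions $x\mapsto e^{ix\omega/\mu}\varphi(x)$ form a bounded subset of the Schwartz class. Consequently, the Fourier transform in $x$ of $e^{i\omega x}\varphi(\mu x)$ is $O(\mu^{-1}(\mu/\rho)^{r+4})$. The inverse transform in \eqref{eq:B} therefore has $E^r$ norm at most $C\|\mu^{r+1}\wh H\|_{L^2}$. The factors $\theta e^{\pm t}$ act boundedly.
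\end{proof}

\begin{proposition}\label{prop:linear}
Let $s_0\le r<\frac72$, $r\ne\frac12$. Let $u_0\in H^r(\Omega)$, $g\in\cH^r(0,1)$ and $G\in\cN^r$, with $u_0(0,\cdot)=g(0,\cdot)$ if $r>\frac12$. Then $\cL(u_0,g,G)$ solves \eqref{eq:linear}, and
\[ \|\cL(u_0,g,G)\|_{F^r}\lesssim\|u_0\|_{H^r(\Omega)}+\|g\|_{\cH^r(0,1)}+\|G\|_{\cN^r}. \]
\end{proposition}

\begin{proof}
By \eqref{eq:rho}, with $b_r=b+\frac{r-s_0}3$,
\[ Z^r=X^{r,b}\cap X^{s_0,b_r},\qquad \cN^r=X^{r,b-1}\cap X^{s_0,b_r-1}. \]
For every $r'\in\R$ and $\beta>\frac12$, the function $v$ in \eqref{eq:L} satisfies the standard estimate
\[ \|v\|_{X^{r',\beta}}\lesssim\|\cE u_0\|_{H^{r'}}+\|G\|_{X^{r',\beta-1}}, \]
see \cite[Section 2.6]{T}. Hence $\|v\|_{Z^r}\lesssim\|u_0\|_{H^r}+\|G\|_{\cN^r}$. By Lemma \ref{lem:embed}(a), the same bound holds for $v|_{x=0}$ in $\cH^r$.

If $r>\frac12$, then $\cH^r\subset C_b(\R_t;L^2_y)$, so $v$ is jointly continuous in $(t,x)$ with values in $L^2_y$. Since $v(0)=\cE u_0$, the compatibility condition shows that $\cE g-v|_{x=0}$ vanishes at $t=0$. The estimate now follows from Lemmas \ref{lem:cut} and \ref{lem:BE}.

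Lemma \ref{lem:B} gives the equation and the boundary condition. It also shows that the second term of $\cL$ vanishes on $\Omega$ for $t<0$. By Lemma \ref{lem:embed}(b), this term vanishes on $\Omega$ at $t=0$ as well.
\end{proof}

\subsection{Nonlinear Estimates}

The three statements below are proved in Section \ref{proofs}. Theorem \ref{thm:cauchy} does not specify $b$, but scaling gives all the information about it that we need.

\begin{lemma}\label{lem:b}
We have $\delta_0:=s_0-s_c-3(b-\frac12)>0$.
\end{lemma}

The main estimate says that every interaction with a boundary layer is smoothing.

\begin{proposition}\label{prop:layer}
For $0\le a<\delta_0$,
\[ \|J^aD(f_1f_2)\|_{X^{s_0,b-1}}\lesssim\|f_1\|_{E^{s_0}}\|f_2\|_{Y^{s_0}}. \]
\end{proposition}

Together with Theorem \ref{thm:cauchy}, it yields a bilinear estimate on the solution space.

\begin{proposition}\label{prop:tame}
For $r\ge s_0$,
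\[ \|D(f_1f_2)\|_{\cN^r}\lesssim\|f_1\|_{F^r}\|f_2\|_{F^{s_0}}+\|f_1\|_{F^{s_0}}\|f_2\|_{F^r}. \]
\end{proposition}

Since $Y^{s_0}\subset L^\infty_xL^2_{t,y}$, the products here are ordinary pointwise products. In particular, their restrictions to $\Omega$ depend only on the restrictions of the factors.

\section{Local Theory}\label{local}

We prove existence with a lifespan that depends only on the lowest norm of the data.

\begin{proposition}\label{prop:local}
Let $s_0\le r<\frac72$, $r\neq\frac12$. There are constants $c,C>0$ with the following property. Suppose that $\|(u_0,g)\|_{\cD^{s_0}}\le R_0$ and $\|(u_0,g)\|_{\cD^r}\le R$, and put $T=c(1+R_0)^{-3/(s_0-s_c)}$. Then \eqref{eq:ZK} has a solution in $F^r_T$ with
\[ \|u\|_{F^r_T}\le C(1+R_0)^C(1+R). \]
On this set of data the solution map is Lipschitz from $\cD^r$ to $F^r_T$.
\end{proposition}

\begin{proof}
Suppose first that the data have norm at most $\epsilon$ in $H^{s_0}(\Omega)\times\cH^{s_0}(0,1)$, and at most $R'$ in $H^r(\Omega)\times\cH^r(0,1)$. Put $\vartheta=\epsilon/(1+R')$ and
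\[ \|u\|_*=\|u\|_{F^{s_0}}+\vartheta\|u\|_{F^r}. \]
Propositions \ref{prop:linear} and \ref{prop:tame} show that the map \eqref{eq:Phi} satisfies
\[ \|\Phi(u)\|_*\le C_0\epsilon+C_0\|u\|_*^2,\qquad \|\Phi(u)-\Phi(u')\|_*\le C_0\|u+u'\|_*\|u-u'\|_*, \]
with $C_0$ independent of $\vartheta$. Fix $\epsilon$ small in terms of $C_0$. Then $\Phi$ is a contraction on the real functions with $\|u\|_*\le2C_0\epsilon$. Its fixed point solves \eqref{eq:ZK} in $Q$ and satisfies $\|u\|_{F^r}\lesssim1+R'$. Since $\cL$ is linear, the same estimates give Lipschitz dependence on the data.

To reduce to this case, we show that for $0<\lambda\le1$,
\begin{equation}\label{eq:scaling}
\|u_0^\lambda\|_{H^{s_0}(\Omega)}+\|g^\lambda\|_{\cH^{s_0}(0,1)}\lesssim\lambda^{s_0-s_c}\bigl(\|u_0\|_{H^{s_0}(\Omega)}+\|g\|_{\cH^{s_0}(0,\lambda^3)}\bigr).
\end{equation}
For $u_0$ this follows from $\lb\lambda\zeta\rb^{s_0}\le\lambda^{s_0}\lb\zeta\rb^{s_0}$. For $g$, let $g_1$ be the extension of $g|_{(0,\lambda^3)}$ by zero. Applying Lemma \ref{lem:cut} at both endpoints gives $\|g_1\|_{\cH^{s_0}}\lesssim\|g\|_{\cH^{s_0}(0,\lambda^3)}$, uniformly in $\lambda$. The function $g_1^\lambda$ is supported in $0\le t\le1$, and $0<\frac{s_0+1}3<\frac12$. By the H\"older and Sobolev inequalities in $t$, its $L^2$ norm is bounded by its homogeneous norm. Thus
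\[ \|g_1^\lambda\|_{\cH^{s_0}}\lesssim\bigl\|(|\tau|^{\frac13}+|\eta|)^{s_0+1}\wh{g_1^\lambda}\bigr\|_{L^2}=\lambda^{s_0-s_c}\bigl\|(|\tau|^{\frac13}+|\eta|)^{s_0+1}\wh{g_1}\bigr\|_{L^2}, \]
which proves \eqref{eq:scaling}.

Now choose $\lambda$ so that $\lambda^{s_0-s_c}(1+R_0)$ is a sufficiently small constant. The first step applies to $(u_0^\lambda,g^\lambda)$ with $R'=C\lambda^{-C}R$. Undoing the dilation gives the result with $T=\lambda^3$.
\end{proof}

\section{Uniqueness}\label{uniq}

For real $w\in H^3(\Omega)$ with $w|_{x=0}=0$, integration by parts gives
\begin{equation}\label{eq:flux}
\int_\Omega w\,D\Delta w=-\int_\Omega Dw\,\Delta w=\frac{\nu_1}2\int_{\R^{d-1}}w_x(0,y)^2\,dy\ge0.
\end{equation}
We will compare solutions in the class of real functions
\[ \cK_T=C\bigl([0,T];H^{s_0}(\Omega)\bigr)\cap C_b\bigl([0,\infty)_x;L^2((0,T)\times\R^{d-1})\bigr). \]

\begin{lemma}\label{lem:linuniq}
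If $w\in\cK_T$ solves $w_t+D\Delta w=0$ with zero initial and boundary data, then $w=0$.
\end{lemma}

\begin{proof}
Extend $w$ by zero to $t<0$, and convolve it in $(t,y)$ with a smooth, compactly supported approximate identity that is supported in $t>0$. The result $w^\epsilon$ solves the equation for $t<T$ and vanishes for $t\le0$ and for $x=0$. It is continuous in $x\ge0$ with values in $H^\infty((-1,T)\times\R^{d-1})$, where $H^\infty=\bigcap_kH^k$. The equation has the form
\[ \nu_1\partial_x^3w^\epsilon=\sum_{j=0}^2\partial_x^j\Lambda_jw^\epsilon, \]
where the $\Lambda_j$ are differential operators in $(t,y)$. Integrating in $x$ repeatedly, we see that $w^\epsilon$ is smooth in $x\ge0$ with values in the same space.

Let $\varphi_1(x)=\varphi(x-2)$. Then $\varphi_1w^\epsilon\in C([0,T];H^{s_0}(\R^d))$ solves the linear equation on $\R^d$ with zero initial data. The forcing term is $[D\Delta,\varphi_1]w^\epsilon$, which has compact support in $x$ and so belongs to $C([0,T];H^\infty)$. By Duhamel's formula, $\varphi_1w^\epsilon$ belongs to this space too. Therefore $w^\epsilon\in C^1([0,T];H^\infty(\Omega))$. By \eqref{eq:flux}, $\|w^\epsilon(t)\|_{L^2}$ is nonincreasing, so $w^\epsilon=0$. Let $\epsilon\to0$.
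\end{proof}

\begin{proposition}\label{prop:uniq}
Let $u_1,u_2\in\cK_T$ solve \eqref{eq:ZK} with the same data in $\cD^{s_0}$. Suppose that there are $G_1,G_2\in X^{s_0,b-1}$ with $G_j=-D(u_j^2)$ in $(0,T)\times\Omega$. Then $u_1=u_2$.
\end{proposition}

\begin{proof}
The hypotheses are preserved if we restart at any time up to which the solutions agree. So it suffices to prove equality for a short time. Put $G_j^\lambda=\lambda^5G_j(\lambda^3t,\lambda x,\lambda y)$. Since $s_0$ and $b-1$ are negative,
\[ \|G_j^\lambda\|_{X^{s_0,b-1}}\le\lambda^{s_0-s_c+3(b-\frac12)}\|G_j\|_{X^{s_0,b-1}}. \]
By this bound, \eqref{eq:scaling} and Proposition \ref{prop:linear}, the functions $U_j=\cL(u_0^\lambda,g^\lambda,G_j^\lambda)$ tend to zero in $F^{s_0}$ as $\lambda\to0$. If $\lambda^3\le T$, Lemma \ref{lem:linuniq} gives $U_j=u_j^\lambda$ in $Q$. Define
\[ V_0=U_1-U_2,\qquad V_{n+1}=\cL\bigl(0,0,-D((U_1+U_2)V_n)\bigr). \]
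If $V_n=u_1^\lambda-u_2^\lambda$ in $Q$, then $V_{n+1}$ and $u_1^\lambda-u_2^\lambda$ solve the same linear problem in $Q$. By Lemma \ref{lem:linuniq} and induction, $V_n=u_1^\lambda-u_2^\lambda$ in $Q$ for all $n$. For small $\lambda$, Propositions \ref{prop:linear} and \ref{prop:tame} give $\|V_{n+1}\|_{F^{s_0}}\le\frac12\|V_n\|_{F^{s_0}}$. Hence $u_1^\lambda=u_2^\lambda$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Existence and Lipschitz dependence follow from Proposition \ref{prop:local}. By Lemma \ref{lem:embed} and Proposition \ref{prop:tame}, every solution in $F^s_T$ satisfies the hypotheses of Proposition \ref{prop:uniq}. This proves uniqueness in $F^s_T$. In particular, the solution does not depend on the extensions and cutoffs in \eqref{eq:L}.

It remains to check the same hypotheses for a solution $u\in L^\infty(0,T;H^1(\Omega))$. The equation gives $u_t\in L^\infty(0,T;H^{-2}(\Omega))$, so $u\in C([0,T];L^2(\Omega))$ by interpolation. Since $u$ and $u_x$ lie in $L^2((0,T)\times\Omega)$, we conclude that $u\in\cK_T$. Let $G=-2\,\cE u\,D\cE u$ for $0<t<T$, and let $G=0$ for other times.

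If $d=2$, then $G\in L^2_tL^p$ for all $1\le p<2$. Since $s_0<0$, it follows that $G\in L^2_tH^{s_0}\subset X^{s_0,b-1}$.

If $d=3$, then $G\in L^{3/2}(\R^{1+3})$. Interpolating the $L^4$ embedding of Theorem \ref{thm:cauchy} with $X^{0,0}=L^2$ gives $X^{0,\beta}\subset L^3$ for $\beta>\frac13$. By Lemma \ref{lem:b}, $3(b-\frac12)<s_0+\frac12<\frac12$, so $1-b>\frac13$. By duality, $G\in X^{0,b-1}\subset X^{s_0,b-1}$.
\end{proof}

\section{Global Theory}\label{global}

Put $r_d=\frac{d-1}2$. Theorem \ref{thm:global} rests on the following bound.

\begin{proposition}\label{prop:apriori}
Let $u_0\in L^2(\Omega)$, $g\in\cH^{r_d}(\R^+)$ and $T\le1$. If $u\in F^0_T$ solves \eqref{eq:ZK}, then $\sup_{0\le t\le T}\|u(t)\|_{L^2(\Omega)}$ is bounded by a constant which depends only on upper bounds for $\|u_0\|_{L^2}$ and $\|g\|_{\cH^{r_d}}$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\|g\|_{\cH^{r_d}}$. Extend $g$ to an element of $\cH^{r_d}$ with comparable norm, and let $\psi=\cB g$. By Lemmas \ref{lem:embed} and \ref{lem:BE},
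\begin{equation}\label{eq:psi}
\|\psi\|_{L^\infty_tL^2}+\|\psi\|_{L^4}+\|D\psi\|_{L^2_tH^{d/2}(\R^d)}\lesssim1.
\end{equation}
Let $w=u-\psi$. We claim that for $0\le t_1\le t_2\le T$,
\begin{equation}\label{eq:energy}
\|w(t_2)\|^2_{L^2(\Omega)}\le\|w(t_1)\|^2_{L^2(\Omega)}-2\int_{t_1}^{t_2}\!\!\int_\Omega (u^2-\psi^2)D\psi .
\end{equation}
Suppose first that $u$ and $\psi$ are continuous in time with values in $H^3(\Omega)$. We have $w_t+D\Delta w=-D(u^2)$ and $w|_{x=0}=0$. Expanding $u=w+\psi$ and integrating by parts gives
\[ \int_\Omega wD(u^2)=\int_\Omega(w^2+2w\psi)D\psi=\int_\Omega(u^2-\psi^2)D\psi. \]
So \eqref{eq:energy} follows from \eqref{eq:flux}.

In general, we may assume by subdivision that $t_2-t_1$ is small in terms of $\sup_t\|u(t)\|_{L^2}$. Choose $g_n\in C_c^\infty$ with $g_n\to g$ in $\cH^{r_d}$. Choose $\phi_n\in C_c^\infty(\overline\Omega)$ with $\phi_n\to u(t_1)$ in $L^2$ and $\phi_n(0,\cdot)=g_n(t_1,\cdot)$. This is possible by correcting $\phi_n$ in a thin strip. Let $u_n$ be the solution with value $\phi_n$ at time $t_1$ and boundary datum $g_n$. By Proposition \ref{prop:local} with $r=3$, it exists on $[t_1,t_2]$ and is continuous in $H^3$. By the same proposition with $r=0$ and by uniqueness, $u_n\to u$ in $C_tL^2\cap L^4$ on this interval. Also, $\cB g_n$ is continuous in $H^3$ and converges to $\psi$ in the norms of \eqref{eq:psi}. Passing to the limit proves \eqref{eq:energy}.

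Define the continuous nondecreasing function
\[ m(t)=2+\sup_{0\le t'\le t}\|w(t')\|_{L^2(\Omega)}^2 . \]
By Proposition \ref{prop:local} and uniqueness, $[0,t]$ is covered by $O(m(t)^C)$ intervals on each of which $u$ has $L^4$ norm $O(m(t)^C)$. Hence, for some fixed $A\ge1$,
\[ \|u\|^2_{L^4((0,t)\times\Omega)}\lesssim m(t)^A . \]
For $\Lambda\ge2$, split $\psi=\psi_1+\psi_2$ into its spatial frequencies $|\zeta|\le\Lambda$ and $|\zeta|>\Lambda$. By \eqref{eq:psi} and the Cauchy--Schwarz inequality in $\zeta$,
\[ \|D\psi_1\|_{L^2_tL^\infty}\lesssim\sqrt{\log\Lambda},\qquad\|D\psi_2\|_{L^2(\R^{1+d})}\lesssim\Lambda^{-d/2}\le\Lambda^{-1}. \]
We apply \eqref{eq:energy} on $[t_1,t]$ for each $t\in[t_1,t_2]$ and find
\[ m(t_2)\le m(t_1)+C\sqrt{(t_2-t_1)\log\Lambda}\;m(t_2)+C\Lambda^{-1}m(t_2)^A . \]
Take $\Lambda=m(t_2)^A$. If $m(t_1)=2^n$ and $m(t_2)=2^{n+1}$, with $n$ larger than a constant, it follows that $t_2-t_1\ge c/n$. Since $\sum\frac1n=\infty$ and $T\le1$, this bounds $m(T)$ in terms of $m(0)$.
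\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix $T_*>0$ and a bounded set of data in $H^s\times\cH^{\bar s}$. Let $u\in F^s_T$ be a solution with $T\le T_*$. Proposition \ref{prop:apriori}, applied on successive unit intervals, bounds $\|u(t)\|_{L^2}$ independently of $T$. So the data $(u(t),g(t+\cdot))$ are uniformly bounded in $\cD^{s_0}$. They also belong to $\cD^s$: when $s>\frac12$, compatibility follows from the joint continuity of $u$ in $(t,x)$ with values in $L^2_y$.

Proposition \ref{prop:local} therefore lets us restart at any $t\le T$ for a fixed length of time. We do so on overlapping intervals. The pieces agree on the overlaps by uniqueness, and a partition of unity in $t$ shows that the combined solution lies in $F^s$ restricted to the longer interval. We reach $T_*$ in a bounded number of steps. Composing the bounds of Proposition \ref{prop:local} gives the Lipschitz dependence.
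\end{proof}

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma \ref{lem:b}}

Let $N$ be large, and let $\wh f$ be the indicator function of $\{|\zeta-N\nu|\le N/2,\ |\sigma|\le1\}$. Then $\|f\|_{X^{s_0,b}}\approx N^{s_0+d/2}$. The function $\wh f*\wh f$ is nonnegative and has integral $\approx N^{2d}$. It is supported in $\{|\zeta-2N\nu|\le N,\ |\tau|\lesssim N^3\}$. This set has measure $O(N^{d+3})$, and on it $|\nu\cdot\zeta|\approx\lb\zeta\rb\approx N$ and $\lb\sigma\rb\lesssim N^3$. Since $b'<0$, the Cauchy--Schwarz inequality gives
\[ \|D(f^2)\|_{X^{s_0,b'}}\gtrsim N^{1+s_0+3b'}N^{2d-\frac{d+3}2}. \]
By \eqref{eq:KHK}, this is $O(N^{2s_0+d})$. Letting $N\to\infty$, we obtain $3(b'+\frac12)\le s_0-s_c$. The lemma follows because $b-1<b'$. \qed

\subsection{Proof of Proposition \ref{prop:layer}}

Since $a<\delta_0$, we can choose $\beta>\frac12$ so close to $\frac12$ that
\[ \kappa:=3(b+\beta-1)\qquad\text{satisfies}\qquad\delta:=s_0-s_c-\kappa-a>0 . \]
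Note that $\kappa>0$. We argue by duality. Let $f_3\in X^{-s_0,1-b}$, and normalize $f_1$, $f_2$, $f_3$ to have norm one in $E^{s_0}$, $Y^{s_0}$, $X^{-s_0,1-b}$ respectively. Write $p=(\tau,\xi,\eta)$. It suffices to bound
\[ I=\iint|\wh{f_1}(p_1)|\,|\wh{f_2}(p_2)|\,\bigl(\rho^a|\zeta||\wh{f_3}|\bigr)(p_1+p_2)\,dp_1\,dp_2 . \]
Let $I_{K,N,M}$ be the part of $I$ where $\rho(p_1)$, $\rho(p_2)$, $\rho(p_1+p_2)$ lie in $[K,2K)$, $[N,2N)$, $[M,2M)$ respectively. Let $L$ and $\ell$ be the largest and the smallest of $K,N,M$. Since $\rho$ is even and subadditive, $I_{K,N,M}=0$ unless the two largest of these numbers are comparable.

We first remove the normal frequencies. For $q=(\tau,\eta)$, put
\begin{gather*}
A_1(q)=\operatorname*{ess\,sup}_{\xi:\,K\le\rho<2K}|\wh{f_1}|,\qquad A_2(q)=\int_{N\le\rho<2N}|\wh{f_2}|\,d\xi,\\
A_3(q)=\int_{M\le\rho<2M}|\zeta||\wh{f_3}|\,d\xi .
\end{gather*}
We bound $|\wh{f_1}|$ by $A_1$ and integrate in the independent variables $\xi_2$ and $\xi_1+\xi_2$. This gives
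\[ I_{K,N,M}\lesssim L^a\iint A_1(q_1)A_2(q_2)A_3(q_1+q_2)\,dq_1\,dq_2 . \]
One of the $A_j$ is supported in $\{\mu<2\ell\}$, a set of measure $O(\ell^{d+2})$. We estimate that factor in $L^1$ and the other two in $L^2$. By the Young and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:young}
I_{K,N,M}\lesssim L^a\ell^{\frac d2+1}\|A_1\|_{L^2}\|A_2\|_{L^2}\|A_3\|_{L^2}.
\end{equation}

The definitions of the norms and the inequality $\mu\le\rho$ give
\[ \|A_1\|_{L^2}\lesssim K^{-s_0-2},\qquad\|A_2\|_{L^2}\lesssim N^{-s_0-1}. \]
Where $\rho\approx M$, we have $\lb\zeta\rb^{2+2s_0}\lesssim M^{2s_0}\rho^2$, because $s_0>-1$. There we also have $\lb\sigma\rb^{2b-2}\lesssim M^{2\kappa}\lb\sigma\rb^{-2\beta}$, because $\lb\sigma\rb\lesssim M^3$. Thus Lemma \ref{lem:kato} yields
\[ \sup_q\int_{M\le\rho<2M}|\zeta|^2\lb\zeta\rb^{2s_0}\lb\sigma\rb^{2b-2}\,d\xi\lesssim M^{2s_0+2\kappa}. \]
By the Cauchy--Schwarz inequality in $\xi$, we get $\|A_3\|_{L^2}\lesssim M^{s_0+\kappa}$. Now \eqref{eq:young} becomes
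\[ I_{K,N,M}\lesssim L^a\,\ell^{\frac d2+1}K^{-s_0-2}N^{-s_0-1}M^{s_0+\kappa}. \]
There are three cases.

\smallskip
\noindent\textbf{Case 1: $K=\ell$ and $N\approx M\approx L$.} The bound is $\ell^{\frac d2-1-s_0}L^{a+\kappa-1}$.

\smallskip
\noindent\textbf{Case 2: $N=\ell$ and $K\approx M\approx L$.} The bound is $\ell^{\frac d2-s_0}L^{a+\kappa-2}$.

\smallskip
\noindent\textbf{Case 3: $M=\ell$ and $K\approx N\approx L$.} The bound is $\ell^{\frac d2+1+s_0+\kappa}L^{a-3-2s_0}$.

\smallskip
In each case the power of $\ell$ is positive, since $d\ge2$ and $-\frac12<s_0<0$. Replacing $\ell$ by $L$, we obtain in all three cases
\[ I_{K,N,M}\lesssim L^{\frac d2-2-s_0+\kappa+a}=L^{-\delta}. \]
There are $O((1+\log L)^2)$ triples with maximum $L$, so the sum converges. \qed

\subsection{Proof of Proposition \ref{prop:tame}}

Suppose first that $r=s_0$. Write $f_j=v_j+B_j$ with $v_j\in Z^{s_0}=X^{s_0,b}$ and $B_j\in E^{s_0}$. Then
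\[ f_1f_2=v_1v_2+B_1f_2+B_2v_1 . \]
The first term is estimated by \eqref{eq:KHK}, since $b'>b-1$. The other two are estimated by Proposition \ref{prop:layer} with $a=0$ and Lemma \ref{lem:embed}(a). Taking the infimum over all decompositions gives
\begin{equation}\label{eq:base}
\|D(f_1f_2)\|_{\cN^{s_0}}\lesssim\|f_1\|_{F^{s_0}}\|f_2\|_{F^{s_0}}.
\end{equation}
For $r>s_0$, the subadditivity of $\rho$ gives
\[ \rho^{r-s_0}|\wh{f_1}*\wh{f_2}|\lesssim\bigl(\rho^{r-s_0}|\wh{f_1}|\bigr)*|\wh{f_2}|+|\wh{f_1}|*\bigl(\rho^{r-s_0}|\wh{f_2}|\bigr). \]
All the norms are monotone in the modulus of the Fourier transform, so we may apply \eqref{eq:base} to each term on the right. \qed

\end{document}
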